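\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\tup}{\mathbf p}
\newcommand{\Q}{\mathcal Q}
\newcommand{\s}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\ar}{\mathscr A}
\newcommand{\capa}{\mathbf{cap}}
\newcommand{\pd}{\mathsf{PD}}
\newcommand{\bl}{\operatorname{BL}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the algebraicity of the Brascamp-Lieb constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

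\begin{abstract}
We give a short proof of a theorem of Chindris and Derksen: for rational exponents, the Brascamp-Lieb (BL) constant of any bipartite quiver is semi-algebraic, and therefore algebraic, as a function of the feasible datum. The proof describes the lower bounds for the capacity by the non-negativity of one explicit polynomial. It uses no extremizers, no invariant theory, and no continuity of the constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Q$ be a bipartite quiver with sources indexed by $[k]=\{1,\ldots,k\}$, sinks indexed by $[m]$, and a finite set $\ar_{ij}$ of arrows from source $i$ to sink $j$. Attach a positive integer $d_i$ to each source, and a positive integer $n_j$ and an exponent $p_j>0$ to each sink, subject to $\sum_i d_i=\sum_j p_jn_j$. A \emph{quiver datum} $(V,\tup)$ consists of the exponents $\tup=(p_1,\ldots,p_m)$ and a matrix $V_a\in\RR^{n_j\times d_i}$ for each arrow $a\in\ar_{ij}$. We regard $V$ as a point of $\RR^D$, where $D=\sum_{i,j}|\ar_{ij}|d_in_j$.

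Write $\pd_n$ for the cone of real positive definite $n\times n$ matrices. The \emph{capacity} of the datum, as defined in \cite{CD22, CD26}, is the non-negative real number
\begin{equation}\label{eq:cap}
\capa_\Q(V,\tup)=\inf_{Y_j\in\pd_{n_j}}
\frac{\prod_{i=1}^k\det\left(\sum_{j=1}^m p_j\sum_{a\in\ar_{ij}}V_a^\top Y_jV_a\right)}{\prod_{j=1}^m\det(Y_j)^{p_j}}.
\end{equation}
The datum is \emph{feasible} when this number is positive, and its \emph{quiver BL constant} is then
$$
\bl_\Q(V,\tup)=\capa_\Q(V,\tup)^{-1/2}.
$$
By Lieb's theorem \cite{Lie90}, the quiver with one source and one arrow to each sink gives the best constant in the classical Brascamp-Lieb inequality; see also \cite{BCCT08}.

The classical constant depends continuously on $V$ \cite{BBCF17}, and the capacity of an arbitrary bipartite quiver is locally H\"older continuous \cite{BGT25}. For rational exponents, Gressman \cite{Gre20} estimates the classical constant by means of invariant polynomials. The subject of this paper is the following result of Chindris and Derksen \cite[Theorem 1]{CD26}, which settled a conjecture of Derksen.

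\begin{theorem}\label{thm:main}
Let $\tup\in\QQ^m_{>0}$. Then the set
$$
\s:=\{V\in\RR^D\mid (V,\tup)\text{ is feasible}\}
$$
and the function $\capa_\Q(-,\tup):\s\to\RR$ are semi-algebraic, and some non-zero polynomial $P$ in $D+1$ variables satisfies
$$
P(V,\capa_\Q(V,\tup))=0\qquad\text{for all }V\in\s.
$$
The same conclusions hold for $\bl_\Q(-,\tup)$, and in particular for the classical BL constant.
\end{theorem}

The only earlier proof known to us is that of \cite{CD26}. It first treats data for which the infimum in \eqref{eq:cap} is attained, by transforming them into geometric data and selecting an extremizer by definable choice. It then degenerates a general feasible datum to one of these. That reduction requires semi-stability criteria from quiver invariant theory, Jordan--H\"older filtrations, the continuity of the capacity, and a second definable choice.

We work with the lower bounds of the ratio in \eqref{eq:cap}, so it never matters whether the infimum is attained, and none of these steps is needed. Lemma \ref{lem:H} shows that $t>0$ is a lower bound exactly when an explicit polynomial $H(V,t,-)$ is non-negative everywhere. This is a semi-algebraic condition on $(V,t)$. In Section \ref{sec:main} we obtain the graph of the capacity by discarding the lower bounds that can be increased.

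The one result quoted in the proof is the Tarski--Seidenberg projection theorem, which is also used in \cite[Theorems 4 and 13]{CD26}. We apply it once, to a single inequality. Section \ref{sec:direct}, which may be skipped, shows that even this application can be replaced by a short computation with quadratic forms. Handling an infimum by eliminating quantifiers is a standard device, familiar from the distance function to a semi-algebraic set \cite[Proposition 2.2.8]{BCR98}. Our contribution is to observe that it applies directly to \eqref{eq:cap}.

\medskip
\noindent\textbf{Terminology.} We call $Z\subseteq\RR^r$ \emph{semi-algebraic} if membership of a point in $Z$ is determined by the signs ($+$, $0$ or $-$) of finitely many fixed polynomials at that point. Equivalently, $Z$ is a finite union of solution sets of finite systems of polynomial equations and strict inequalities. Such sets are plainly stable under complements and under finite unions and intersections. A function is \emph{semi-algebraic} when its graph is.

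\section{Bounding the capacity with one polynomial}

From now on $\tup\in\QQ^m_{>0}$, and $N$ is a positive integer such that every $Np_j$ is an integer.

\subsection{Lower bounds}
For $V\in\RR^D$, $t\in\RR$, and a tuple $X$ of arbitrary square matrices $X_j\in\RR^{n_j\times n_j}$, put
$$
H(V,t,X):=\prod_{i=1}^k\det\Bigg(\sum_{j=1}^m p_j\sum_{a\in\ar_{ij}}V_a^\top X_j^\top X_jV_a\Bigg)^{N}
-\;t^N\prod_{j=1}^m\det(X_j^\top X_j)^{Np_j}.
$$
By the choice of $N$, this is a polynomial in $(V,t,X)$.

\begin{lemma}\label{lem:H}
For $V\in\RR^D$ and $t>0$,
$$
t\le\capa_\Q(V,\tup)\quad\Longleftrightarrow\quad H(V,t,X)\ge0\ \text{ for all }X.
$$
\end{lemma}

\begin{proof}
The first product in $H$ is non-negative, since the matrices in it are positive semi-definite. If some $X_j$ is singular, the second product vanishes, and $H\ge 0$ holds automatically. As $X$ ranges over tuples of invertible matrices, $Y=(X_j^\top X_j)_j$ ranges over all of $\prod_j\pd_{n_j}$. Taking $N$-th roots, we see that $H(V,t,X)\geq0$ then says exactly that the ratio in \eqref{eq:cap} is at least $t$ at $Y$.
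\end{proof}

\subsection{Semi-algebraic families}
We need two standard facts. The first is a case of the Tarski--Seidenberg theorem \cite[Theorem 2.2.1]{BCR98}, which states that the projection $\RR^r\times\RR^s\to\RR^r$ maps semi-algebraic sets to semi-algebraic sets.

\begin{lemma}\label{lem:nonneg}
For any polynomial $h$ on $\RR^r\times\RR^s$, the set
$\{u\in\RR^r\mid h(u,x)\ge0\text{ for all }x\in\RR^s\}$
is semi-algebraic.
\end{lemma}

\begin{proof}
Its complement is the projection of $\{h<0\}$.
\end{proof}

\begin{lemma}\label{lem:eps}
If $Z\subseteq\RR^r\times\RR$ is semi-algebraic, then so is
$$
\{u\in\RR^r\mid (u,\eps)\in Z\text{ for all sufficiently small }\eps>0\}.
$$
\end{lemma}

\begin{proof}
Expand each polynomial defining $Z$ as $\sum_\ell f_\ell(u)\eps^\ell$. For fixed $u$ and small $\eps>0$, its sign is that of the first non-zero $f_\ell(u)$, or $0$ if there is none. So the signs of the finitely many coefficients $f_\ell(u)$ decide whether $u$ belongs to the set.
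\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The capacity as the greatest lower bound}\label{sec:main}
The three lemmas combine as follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:H} and \ref{lem:nonneg}, the set
$$
\LL:=\{(V,t)\in\RR^D\times\RR\mid 0<t\le\capa_\Q(V,\tup)\}
$$
is semi-algebraic. By Lemma \ref{lem:eps}, so is
\begin{align*}
\LL'&:=\{(V,t)\mid (V,t+\eps)\in\LL\text{ for all sufficiently small }\eps>0\}\\
&\phantom{:}=\{(V,t)\mid 0\le t<\capa_\Q(V,\tup)\}.
\end{align*}
Now $\s=\{V\mid (V,0)\in\LL'\}$, and the graph of the capacity over $\s$ is $\Gamma:=\LL\setminus\LL'$. Hence both are semi-algebraic.

Choose finitely many non-zero polynomials whose signs determine membership in $\Gamma$, and let $P\neq0$ be their product. If $P$ did not vanish at some point of $\Gamma$, all these signs would be constant near that point, and $\Gamma$ would contain an open ball. A graph contains no ball, so $P$ vanishes on $\Gamma$.

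Finally, the graph of $\bl_\Q(-,\tup)$ over $\s$ is $\{(V,b)\mid b>0,\ (V,b^{-2})\in\Gamma\}$. Clearing powers of $b$ from the denominators shows that it is semi-algebraic, and the preceding paragraph applies to it as well.
\end{proof}

\begin{remark}
The rationality of $\tup$ enters only through the existence of $N$. It cannot be dropped, by an example of Bez, Bennett, and Nakamura \cite[Example 9]{CD26}.
\end{remark}

\subsection{Non-negativity without the projection theorem}\label{sec:direct}
The proof of Theorem \ref{thm:main} is complete. To show how little of the Tarski--Seidenberg theorem it requires, we also prove Lemma \ref{lem:nonneg} directly. The ideas are known. They are the perturbation used in the critical point method \cite{BPR06, HJ03}, and Hermite's trace form in several variables \cite{PRS93}.

We use two textbook facts. First, polynomials with pairwise coprime leading monomials form a Gr\"obner basis, so the monomials divisible by none of these leading monomials form a basis of the quotient ring \cite[Chapters 2 and 5]{CLO07}. Second, by Descartes' rule of signs, the signature of a real symmetric matrix (the number of positive eigenvalues minus the number of negative ones) is determined by the signs of the coefficients of its characteristic polynomial.

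\begin{proof}[Direct proof of Lemma \ref{lem:nonneg}]
Fix a positive odd integer $e\ge\deg_x h$. For $u\in\RR^r$ and $\eps>0$, let
$$
g(x):=x_1^{e+1}+\cdots+x_s^{e+1}+\eps^{-1}h(u,x).
$$
Then $h(u,-)\ge0$ on $\RR^s$ if and only if $g\ge0$ on $\RR^s$ for all sufficiently small $\eps>0$. By Lemma \ref{lem:eps}, it suffices to show that the non-negativity of $g$ is a semi-algebraic condition on $(u,\eps)$. Since $g(x)\to\infty$ as $|x|\to\infty$, this condition holds if and only if $g\ge0$ at every real critical point of $g$.

Let $A:=\RR[x]/(\partial_1g,\ldots,\partial_sg)$. We have
$$
\partial_\ell g=(e+1)x_\ell^e+\eps^{-1}\partial_\ell h,\qquad \deg_x\partial_\ell h<e,
$$
so the leading monomials in a graded order are $x_1^e,\ldots,x_s^e$. Thus the monomials with all exponents less than $e$ form a basis of $A$, for every $(u,\eps)$. A polynomial is expanded in this basis by repeating the degree-lowering substitutions $x_\ell^e\mapsto-\eps^{-1}\partial_\ell h/(e+1)$. For $q\in\{g,g^2\}$, consider the quadratic form
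$$
B_q(f):=\tr(\text{multiplication by }qf^2\text{ on }A),\qquad f\in A.
$$
The substitution rule shows that its matrix in our basis has entries that are polynomials in $u$ and $\eps^{-1}$.

The algebra $A\otimes\CC$ is a product of local algebras, one for each complex critical point $z$ of $g$. The factor at $z$ has some dimension $\mu_z=\mu_{\bar z}\ge1$, and $f-f(z)$ is nilpotent in it for every $f$. Therefore
$$
B_q(f)=\sum_z\mu_z\,q(z)f(z)^2.
$$
By interpolation, the values $f(z)$ can be prescribed freely, subject only to $f(\bar z)=\overline{f(z)}$. A pair of non-real conjugate points contributes the form $w\mapsto2\mu_z\operatorname{Re}(q(z)w^2)$ on $\CC\cong\RR^2$. This form has signature zero, since multiplying $w$ by $\sqrt{-1}$ negates it. Hence
$$
\operatorname{signature}(B_q)=\sum_{z\text{ real}}\sign q(z).
$$
It follows that $g\ge0$ at every real critical point if and only if $B_g$ and $B_{g^2}$ have the same signature. By Descartes' rule, this is decided by the signs of finitely many polynomials in $u$ and $\eps^{-1}$. Multiplying them by a power of $\eps>0$ finishes the proof.
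\end{proof}

\end{document}
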